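# Convex body domination for rough singular integrals from Plancherel's theorem and the maximal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Laukkarinen's convex body domination theorem for rough homogeneous singular integrals. It covers unbounded angular parts and the endpoint $p=q'$, and it keeps the linear growth in $p'$. It uses neither the scalar sparse bound nor Seeger's microlocal lemmas. They are replaced by one $L^2$ inequality, proved with Plancherel's theorem, a geometric series and the Hardy–Littlewood maximal theorem. We also give a direct proof of Laukkarinen's abstract domination principle, with a smaller constant.

## 1. Introduction

### Notation

We write $\operatorname{avg}_E$ for the average over $E$, and $\|u\|_{p,Q}=(\operatorname{avg}_Q|u|^p)^{1/p}$. The uncentred maximal operator over cubes is $M$. A dyadic cube $Q$ has side length $\ell(Q)=2^{s_Q}$. The surface measure on $\mathbb S=\mathbb S^{d-1}$ is $\sigma$. **Constants implied by $\lesssim$ depend only on $d$.**

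A family of cubes is *sparse* if its members $Q$ have pairwise disjoint subsets of measure at least $|Q|/(2\cdot3^d)$.

For $a,b\in\mathbb C^n$ let $a\cdot b=\sum_k a_k\bar b_k$. Operators act componentwise on $\mathbb C^n$-valued functions, and sesquilinear forms extend by $\Lambda(f,g)=\sum_k\Lambda(f_k,g_k)$. Convex body averages and their products are defined by
$$
\langle\!\langle f\rangle\!\rangle_{p,Q}=\{\operatorname{avg}_Q f\bar\phi:\ \|\phi\|_{p',Q}\le1\},\qquad X\cdot Y=\sup_{a\in X,\,b\in Y}|a\cdot b|.
$$
If $f\notin L^p(Q)$, only those $\phi$ with $f\bar\phi$ integrable are used, and a product may be infinite.

### The theorem

Let $\Omega$ have integral zero on $\mathbb S$, and let
$$T_\Omega f(x)=\mathrm{p.v.}\int f(x-y)\,\frac{\Omega(y/|y|)}{|y|^{d}}\,dy.$$
Put $N_\infty(\Omega)=\|\Omega\|_\infty$. For $1<q<\infty$, let $N_q(\Omega)$ be the $L^{q,1}\log L$ quasi-norm:
$$
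N_q(\Omega)=\inf\Big\{\lambda>0:\ q\int_0^\infty\log(e+\tau)\,\sigma(|\Omega|>\lambda\tau)^{1/q}\,d\tau\le1\Big\}.
$$

**Theorem A** ([L, Theorem 5.3 and Corollary 5.4]). *Let $1<q\le\infty$, $1<p<\infty$, $p\ge q'$ and $N_q(\Omega)<\infty$. For all $1<t<\infty$, $f\in L^t(\mathbb R^d;\mathbb C^n)$ and $g\in L^{t'}(\mathbb R^d;\mathbb C^n)$, there is a sparse family $\mathcal S$ such that*
$$
|\langle T_\Omega f,g\rangle|\lesssim n^2\,p'\,N_q(\Omega)\sum_{Q\in\mathcal S}|Q|\,\langle\!\langle f\rangle\!\rangle_{1,Q}\cdot\langle\!\langle g\rangle\!\rangle_{p,Q}.
$$
*The same holds with the indices $1$ and $p$ of the two bodies exchanged.*

In [L] this is deduced from an abstract principle, [L, Theorem 4.3]. We state and prove that principle as Theorem B in Section 6. Our proofs of the two theorems share only Lemma 1.

### Earlier proofs

Convex body domination was introduced by Nazarov, Petermichl, Treil and Volberg [NPTV]. The scalar cases of Theorems A and B are due to Conde-Alonso, Culiuc, Di Plinio and Ou [CCDO]. For bounded $\Omega$, Lerner [Le] gave another proof of the scalar bound, and Muller and Rivera-Ríos [MR] proved the convex body bound. I know of two routes to the general case.

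1. Laukkarinen [L] combines the stopping argument of [CCDO] with Hytönen's John ellipsoid lemma [H]. He imports from [CCDO] the localized estimates, a representation of the adjoint localized forms, and a Calderón–Zygmund lemma.

2. Laukkarinen and Lorist [LL] proved in 2026, by randomization and a stopping argument, that every scalar $(r,s)$ sparse bound with $1/r+1/s>1$ implies the convex body bound. This is the shortest existing deduction. It takes the whole scalar theorem of [CCDO] as input, and its stated constant depends on $r,s$.

For $T_\Omega$, both routes rest on Seeger's microlocal lemmas [S], and so does [Le]. These consist of a $TT^*$ estimate for one part of the kernel and an $L^1$ kernel estimate, by repeated integration by parts, for the other. Recent work on maximal truncations [Lai, W] also relies on this decomposition.

### What is new

The main novelty is Lemma 2 and its proof. We keep Seeger's geometry of caps and cones, but we split the *test function* rather than the kernel. The $TT^*$ estimate is then replaced by the maximal theorem, and the $L^1$ kernel estimate by a geometric series in $L^2$. Sharp frequency cutoffs suffice, and we integrate by parts once.

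Lemma 2 controls oscillations pointwise, so the rough operator can then be treated like a smooth one. The proof of Theorem A needs no Whitney stopping collections, localized function spaces, interpolation, adjoint localized forms, John ellipsoids or randomization.

The other ingredients are known. The stopping argument in Section 5 follows Lerner and Ombrosi [LO]. Auerbach's lemma was used for convex bodies in [LL]. Cutting $\Omega$ by height is standard [S, CCDO], and the test function is also cut by height in [W]. Our proof of Theorem B is a streamlined form of the argument in [CCDO, L].

Besides textbook facts, we use one outside result [CZ]: *if $\Omega\in L\log L(\mathbb S)$ has integral zero, then $T_\Omega$ is bounded on $L^t$ for $1<t<\infty$.* It serves only to define $T_\Omega$ on $L^t$ and to justify density arguments.

## 2. Choosing coordinates

**Lemma 1** (Auerbach). *Let $R$ be a cube, $1\le p<\infty$ and $f\in L^p(R;\mathbb C^n)$. Then $f1_R=\sum_{i=1}^m a_iu_i$, where $m\le n$, $a_i\in\langle\!\langle f\rangle\!\rangle_{p,R}$, and each $u_i$ is a linear combination of the components of $f1_R$ with $\|u_i\|_{p,R}=1$. For $1\le\tilde p<\infty$ and $g\in L^{\tilde p}(R;\mathbb C^n)$,*
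$$
\|g\cdot a_i\|_{\tilde p,R}\le\langle\!\langle f\rangle\!\rangle_{p,R}\cdot\langle\!\langle g\rangle\!\rangle_{\tilde p,R}.\tag{1}
$$

*Proof.* Let $m$ be the dimension of the span of the components of $f1_R$. In this span choose unit vectors $u_1,\dots,u_m$ maximizing $|\det(u_1,\dots,u_m)|$. By Cramer's rule, the coordinate functionals of this basis have norm at most $1$. By Hahn–Banach they have the form $u\mapsto\operatorname{avg}_Ru\bar\phi_i$ with $\|\phi_i\|_{p',R}\le1$. Take $a_i=\operatorname{avg}_Rf\bar\phi_i$.

By duality, $\|g\cdot a_i\|_{\tilde p,R}=\sup\{|b\cdot a_i|:b\in\langle\!\langle g\rangle\!\rangle_{\tilde p,R}\}$. This gives (1). ∎

## 3. The key estimate

Fix $\varphi\in C_c^\infty((\frac14,1))$ with $\sum_{s\in\mathbb Z}\varphi(2^{-s}r)=1$ for $r>0$, and put $\psi(r)=\varphi(r)/r$. Define the ray averages
$$
A_{s,\theta}h(x)=\int\psi(r)\,h(x-2^sr\theta)\,dr\qquad(s\in\mathbb Z,\ \theta\in\mathbb S).
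$$
For $j\ge1$, define their maximal oscillation by
$$
D_jh(x)=\sup_{s\in\mathbb Z}\ \sup_{|z|_\infty\le2^{s-j}}\int_{\mathbb S}|A_{s,\theta}h(x+z)-A_{s,\theta}h(x)|\,d\sigma(\theta).
$$

**Lemma 2.** *For $h\in L^2(\mathbb R^d)$ we have $\|D_jh\|_2\lesssim2^{-j/3}\|h\|_2$.*

*Proof.* Polar coordinates give $\int_{\mathbb S}|A_{s,\theta}h(y)|\,d\sigma\lesssim2^{-sd/2}\|h\|_2$ for every $y$. Hence $D_jh$ is a supremum of continuous functions, and $D_jh\le\liminf_k D_jh_k$ whenever $h_k\to h$ in $L^2$. By Fatou's lemma we may assume that $\hat h$ has compact support.

Put $\delta=2^{-2j/3}$. Below, $s$ and $z$ always satisfy $|z|_\infty\le2^{s-j}$.

*Step 1: a cap of rays lies in a tube.* For $e\in\mathbb S$, and with $c=1+\sqrt d$, let
$$
\Sigma_e=\{\theta\in\mathbb S:|\theta-e|\le\delta\},\qquad U_e=\{w:|w\cdot e|\le c,\ |w-(w\cdot e)e|\le c\delta\}.
$$
Let $M_eu(x)=\sup_s\operatorname{avg}_{w\in U_e}|u(x+2^sw)|$. A linear change of variables turns $U_e$ into a fixed cylinder. So the maximal theorem gives $\|M_eu\|_2\lesssim\|u\|_2$, uniformly in $e$ and $\delta$.

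If $\theta\in\Sigma_e$ and $\frac14<r<1$, then $2^{-s}z-r\theta\in U_e$, because $2^{-j}\le\delta$. Both $\sigma(\Sigma_e)$ and $|U_e|$ are comparable to $\delta^{d-1}$. By polar coordinates,
$$
\operatorname{avg}_{\theta\in\Sigma_e}\int_{1/4}^1|u(x+z-2^sr\theta)|\,dr\lesssim M_eu(x).\tag{2}
$$

*Step 2: few frequencies are nearly orthogonal to $e$.* Split $h=u_e+v_e$, where
$$\hat u_e=\hat h\,1_{\{|e\cdot\xi|\le2\delta|\xi|\}}.$$
For fixed $\xi\ne0$, the set of $e$ with $|e\cdot\xi|\le2\delta|\xi|$ has measure $\lesssim\delta$. By Plancherel,
$$
\int_{\mathbb S}\|u_e\|_2^2\,d\sigma(e)\lesssim\delta\|h\|_2^2.\tag{3}
$$

*Step 3: on the other frequencies, every derivative is a derivative along the ray.* Let $\theta\in\Sigma_e$. Where $\hat v_e\neq0$ we have $|(e-\theta)\cdot\xi|\le\frac12|e\cdot\xi|$. Thus $z\cdot\nabla v_e=\theta\cdot\nabla V$, where $V=V_{e,\theta,z}$ is given by
$$
\hat V(\xi)=\frac{z\cdot\xi}{\theta\cdot\xi}\,\hat v_e(\xi)=\sum_{k\ge1}\frac{(z\cdot\xi)\,((e-\theta)\cdot\xi)^{k-1}}{(e\cdot\xi)^k}\,\hat v_e(\xi).
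$$
The series converges in $L^1$.

Define $V_k$, with values in the Hilbert space $(\mathbb C^d)^{\otimes k}$, by $\hat V_k=(\xi/(e\cdot\xi))^{\otimes k}\,\hat v_e$. It does not depend on $\theta$ or $z$. Plancherel gives $\|V_k\|_2\le(2\delta)^{-k}\|h\|_2$. Since $V=\sum_kV_k\cdot\big(z\otimes(e-\theta)^{\otimes(k-1)}\big)$, we get
$$
|V|\le|z|\,H_e,\qquad H_e:=\sum_{k\ge1}\delta^{k-1}|V_k|,\qquad\|H_e\|_2\le\delta^{-1}\|h\|_2.\tag{4}
$$
The fundamental theorem of calculus and one integration by parts in $r$ give
$$
A_{s,\theta}v_e(x+z)-A_{s,\theta}v_e(x)=2^{-s}\int_0^1\!\!\int\psi'(r)\,V(x+\tau z-2^sr\theta)\,dr\,d\tau.\tag{5}
$$

*Step 4: conclusion.* Apply (2) to $u_e$. For $v_e$, insert (4) in (5), use $2^{-s}|z|\lesssim2^{-j}$, and apply (2) to $H_e$. This gives
$$
\operatorname{avg}_{\theta\in\Sigma_e}|A_{s,\theta}h(x+z)-A_{s,\theta}h(x)|\lesssim M_eu_e(x)+2^{-j}M_eH_e(x).
$$
The right side does not depend on $s$ or $z$. By Fubini, $\int_{\mathbb S}F\,d\sigma=\int_{\mathbb S}(\operatorname{avg}_{\Sigma_e}F)\,d\sigma(e)$ for every $F\ge0$. Therefore
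$$D_jh\lesssim\int_{\mathbb S}(M_eu_e+2^{-j}M_eH_e)\,d\sigma(e).$$
Minkowski's inequality, (3) and (4) yield
$$\|D_jh\|_2\lesssim(\delta^{1/2}+2^{-j}\delta^{-1})\|h\|_2=2\cdot2^{-j/3}\|h\|_2.\qquad∎$$

## 4. Two consequences

In Sections 4 and 5, $\Omega\neq0$, $p$ and $q$ are as in Theorem A. By homogeneity we assume $N_q(\Omega)=\frac12$. Then
$$
\int_1^\infty\log(e+\tau)\,\sigma(|\Omega|>\tau)^{1/p'}\,d\tau\lesssim1.\tag{6}
$$
Indeed, for $q=\infty$ the integral vanishes, and for $q<\infty$ we use $1/p'\ge1/q$ and $\sigma(\mathbb S)<\infty$. The exponent $q$ plays no further role. Condition (6) implies $\Omega\in L^{p'}$ and $\int|\Omega|\log(e+|\Omega|)\,d\sigma\lesssim1$.

Let $K_s(y)=\varphi(2^{-s}|y|)\,\Omega(y/|y|)\,|y|^{-d}$. This kernel is supported in $\{2^{s-2}<|y|<2^s\}$, and
$$K_s*h=\int_{\mathbb S}\Omega(\theta)\,A_{s,\theta}h\,d\sigma(\theta).$$
Put
$$
\mathcal Oh(x)=\sum_{j\ge1}\ \sup_{s\in\mathbb Z}\ \sup_{|z|_\infty\le2^{s-j}}|K_s*h(x+z)-K_s*h(x)|.
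$$
For a dyadic cube $L$, taking $j=s-s_L$ shows that
$$
\sum_{s>s_L}|K_s*h(y)-K_s*h(x)|\le\mathcal Oh(x)\qquad(x,y\in L).\tag{7}
$$

**Lemma 3.** *For every bounded, compactly supported $h$ there is $G\ge0$ such that*
$$
\mathcal Oh\lesssim p'\big(1+M(|h|^p)\big)+G,\qquad\|G\|_2\lesssim|\{h\ne0\}|^{1/2}.
$$

*Proof.* Let $\lambda_j=2^{j/6}$ and $\alpha_j=2^{j/(12p')}$. Put
$$h_j=h1_{\{|h|\le\lambda_j\}},\qquad\Omega_j=\min(|\Omega|,\alpha_j)\operatorname{sgn}\Omega.$$
Since $p-1\ge1/p'$, we have $|h-h_j|\le\lambda_j^{1-p}|h|^p\le\alpha_j^{-2}|h|^p$.

The expression $K_s*h$ is bilinear in $(\Omega,h)$. In the $j$-th term of $\mathcal Oh$, split it according to the three pairs
$$(\Omega_j,h_j),\qquad(\Omega_j,h-h_j),\qquad(\Omega-\Omega_j,h).$$
The first is controlled by $D_j$. For the other two, polar coordinates and Hölder's inequality give
$$
\int_{\mathbb S}|\omega(\theta)A_{s,\theta}u(x+z)|\,d\sigma\lesssim\|\omega\|_{\rho'}\,M(|u|^\rho)(x)^{1/\rho}\qquad(|z|_\infty\le2^s),
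$$
which we use with $\rho=1$ and $\rho=p$ respectively. So the $j$-th term is
$$
\lesssim\ \alpha_jD_jh_j+\alpha_j^{-1}M(|h|^p)+\|\Omega-\Omega_j\|_{p'}\,M(|h|^p)^{1/p}.
$$

Let $G=\sum_j\alpha_jD_jh_j$. Since $\alpha_j\lambda_j\le2^{j/4}$, Lemma 2 gives $\|G\|_2\lesssim\sum_j2^{j/4-j/3}|\{h\ne0\}|^{1/2}$. Next, $\sum_j\alpha_j^{-1}\lesssim p'$.

Finally, $|\Omega-\Omega_j|=\int_{\alpha_j}^\infty1_{\{|\Omega|>\tau\}}\,d\tau$. For $\tau\ge1$, at most $12p'\log_2\tau$ indices $j\geq1$ satisfy $\alpha_j<\tau$. By Minkowski's inequality and (6),
$$
\sum_j\|\Omega-\Omega_j\|_{p'}\le\sum_j\int_{\alpha_j}^\infty\sigma(|\Omega|>\tau)^{1/p'}d\tau\lesssim p'.
$$
Since $M(|h|^p)^{1/p}\le1+M(|h|^p)$, the lemma follows. ∎

**Lemma 4.** *For $\nu\in\mathbb Z\cup\{\infty\}$ and $u\in L^2$, the series $T^\nu u=\sum_{s\le\nu}K_s*u$ converges in $L^2$, and $\|T^\nu u\|_2\lesssim\|u\|_2$. Moreover $T^\infty=T_\Omega$. For $\nu\in\mathbb Z$ and bounded, compactly supported $u$,*
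$$
|\{|T^\nu u|>\lambda\}|\lesssim p'\,\|u\|_1/\lambda\qquad(\lambda>0).\tag{8}
$$

*Proof.* The $L^2$ bound is classical, and we recall the argument. Since $\int\Omega\,d\sigma=0$,
$$
\hat K_s(\xi)=\int_{\mathbb S}\Omega(\theta)\big[\hat\psi(2^s\theta\cdot\xi)-\hat\psi(2^s|\xi|)\big]\,d\sigma(\theta).
$$
The bracket has modulus $\lesssim\min(2^s|\xi|,\,1,\,|2^s\theta\cdot\xi|^{-1})$. Hence
$$
\sum_s|\hat K_s(\xi)|\lesssim\int_{\mathbb S}|\Omega(\theta)|\Big(1+\log\frac{|\xi|}{|\theta\cdot\xi|}\Big)d\sigma(\theta)\lesssim1.
$$
The last step uses $xy\le x\log(e+x)+e^y$ with $y=\frac12\log(|\xi|/|\theta\cdot\xi|)$. Plancherel gives the convergence and the $L^2$ bound.

For $u\in C_c^\infty$, both $T^\infty u(x)$ and $T_\Omega u(x)$ equal the absolutely convergent integral $\int\Omega(y/|y|)|y|^{-d}\big(u(x-y)-u(x)1_{|y|<1}\big)\,dy$. So the two operators agree.

For (8), we may take $\lambda=2p'$ by homogeneity. Let $u=v+b$, $b=\sum_Lb_L$, be the dyadic Calderón–Zygmund decomposition at height $1$, and let $W=\bigcup L$. Thus
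$$\textstyle\int b_L=0,\qquad\|b_L\|_1\lesssim|L|,\qquad|W|\le\|u\|_1,\qquad\|v\|_2^2\lesssim\|u\|_1.$$
The $L^2$ bound handles $v$. It remains to show that the bounded set
$$F=\{|T^\nu b|>p'\}\setminus\textstyle\bigcup_L3L$$
has measure $\lesssim|W|$.

Let $h=1_F\operatorname{sgn}T^\nu b$. Let $K_s^*$ and $\mathcal O^*$ be the objects associated with $\Omega^*(\theta)=\overline{\Omega(-\theta)}$. For $s\le s_L$, the function $K_s^**h$ vanishes on $L$. For $s>s_L$, we use $\int b_L=0$ and (7). With Lemma 3 and $|h|\le1$, this gives
$$
p'|F|\le\langle T^\nu b,h\rangle\le\sum_L\|b_L\|_1\inf_L\mathcal O^*h\lesssim\int_W\mathcal O^*h\lesssim p'|W|+|W|^{1/2}|F|^{1/2}.
$$
Hence $|F|\lesssim|W|$. ∎

## 5. Proof of Theorem A

For a dyadic cube $Q$, let $T_Qu=1_Q\,T^{s_Q}u$. This depends only on $u1_{3Q}$.

**Lemma 5.** *Let $u_1,\dots,u_m$, with $m\le n$, be bounded functions vanishing outside $3Q$, with $\|u_i\|_{p,3Q}=1$. There is a family $\operatorname{ch}(Q)$ of disjoint dyadic subcubes of $Q$, of total measure at most $|Q|/2$, such that for every $i$*
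$$
\Big|T_Qu_i-\sum_{L\in\operatorname{ch}(Q)}T_Lu_i\Big|\lesssim np'\,1_Q\quad\text{a.e.}
$$

*Proof.* Let $G_i$ be given by Lemma 3 for $u_i$. Let $E$ be the set of points of $Q$ at which, for some $i$, one of
$$M(|u_i|^p),\qquad|T_Qu_i|/p',\qquad G_i$$
exceeds $C_1n$. By the maximal theorem, (8) and Chebyshev's inequality, we can fix $C_1=C_1(d)\ge1$ so that $|E|\le2^{-d-2}|Q|$. On $Q\setminus E$ we have $|T_Qu_i|+\mathcal Ou_i\lesssim np'$.

Let $\operatorname{ch}(Q)$ consist of the maximal dyadic cubes $L\subset Q$ with $|L\cap E|>2^{-d-1}|L|$. Their total measure is at most $|Q|/2$. They cover $E$ up to a null set, so the claimed bound holds a.e. outside their union.

Fix $L\in\operatorname{ch}(Q)$ and $i$. By maximality, $|L\setminus E|\ge|L|/2$. In particular $L\not\subset E$, so $\|u_i\|_{1,3L}\le(C_1n)^{1/p}\le C_1n$. By (8), applied to $u_i1_{3L}$, we have $|T_Lu_i|\lesssim np'$ outside a set of measure at most $|L|/4$.

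The function $\Delta=\sum_{s_L<s\le s_Q}K_s*u_i$ equals $T_Qu_i-T_Lu_i$ a.e. on $L$. So there is a point $x\in L\setminus E$ with $|\Delta(x)|\lesssim np'$. By (7), every $y\in L$ satisfies
$$|\Delta(y)|\le|\Delta(x)|+\mathcal Ou_i(x)\lesssim np'.\qquad∎$$

*Proof of Theorem A.* First let $f$ and $g$ be bounded and compactly supported. After translating the dyadic lattice, choose a dyadic cube $Q_0$ with
$$
\operatorname{supp}f\cup\operatorname{supp}g\subset Q_0,\qquad\ell(Q_0)\ge2\operatorname{diam}(\operatorname{supp}f\cup\operatorname{supp}g).\tag{9}
$$
For $s>s_{Q_0}$, the function $K_s*f$ vanishes on $\operatorname{supp}g$. Hence $\langle T_\Omega f,g\rangle=\langle T_{Q_0}f,g\rangle$.

Given a dyadic cube $Q$, apply Lemma 1 to $f$ on $3Q$, and apply Lemma 5 to the resulting functions $u_i$. Since $3L\subset3Q$ for $L\in\operatorname{ch}(Q)$, we obtain
$$
T_Qf-\sum_{L\in\operatorname{ch}(Q)}T_Lf=\sum_ia_{Q,i}\,w_{Q,i},\qquad a_{Q,i}\in\langle\!\langle f\rangle\!\rangle_{p,3Q},\quad|w_{Q,i}|\lesssim np'1_Q,
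$$
with at most $n$ terms in the sum over $i$.

Let $\mathcal F$ consist of $Q_0$ and all its descendants under $\operatorname{ch}$. The disjoint sets $Q\setminus\bigcup\operatorname{ch}(Q)$ show that $\mathcal S=\{3Q:Q\in\mathcal F\}$ is sparse. The $k$-th generation has measure at most $2^{-k}|Q_0|$, so almost every point lies in only finitely many cubes of $\mathcal F$. The identities therefore telescope:
$$T_{Q_0}f=\sum_{Q\in\mathcal F}\sum_ia_{Q,i}\,w_{Q,i}\quad\text{a.e.}$$
By (1),
$$
|\langle T_\Omega f,g\rangle|\lesssim np'\sum_{Q\in\mathcal F}\sum_i\int_Q|g\cdot a_{Q,i}|\le n^2p'\sum_{R\in\mathcal S}|R|\,\langle\!\langle f\rangle\!\rangle_{p,R}\cdot\langle\!\langle g\rangle\!\rangle_{1,R}.
$$

Now let $f\in L^t$ and $g\in L^{t'}$, and put $E_k=\{x:|x|+|f(x)|+|g(x)|\le k\}$. Since $T_\Omega$ is bounded on $L^t$, some $k$ satisfies
$$|\langle T_\Omega f,g\rangle|\le2\,|\langle T_\Omega(f1_{E_k}),g1_{E_k}\rangle|.$$
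Apply the bounded case to the right side. Multiplication by $1_{E_k}$ can only shrink a convex body average, as one sees by replacing $\phi$ with $\phi1_{E_k}$. This proves the bound with indices $(p,1)$.

Finally, $T_\Omega^*=T_{\Omega^*}$ and $N_q(\Omega^*)=N_q(\Omega)$. Applying the $(p,1)$ bound to $T_{\Omega^*}$ gives the bound with indices $(1,p)$. ∎

## 6. The abstract principle

We recall the setting of [CCDO, L]. Fix $1\le p_1,p_2<\infty$. Now let $K_s(x,y)$, $s\in\mathbb Z$, be any kernels supported in $\{2^{s-2}<|x-y|<2^s\}$. Put
$$
\Lambda_\mu^\nu(u,v)=\sum_{\mu<s\le\nu}\iint K_s(x,y)\,u(y)\,\overline{v(x)}\,dy\,dx.
$$
As in [L], these forms are understood to be defined for compactly supported $u\in L^{p_1}$ and $v\in L^{p_2}$. For a dyadic cube $Q$, suppressing $\mu$ and $\nu$, write
$$\Lambda_Q(u,v)=\Lambda_\mu^{\min(\nu,s_Q)}(u1_Q,v1_{3Q}).$$

A *stopping collection with top $Q$* is a family $\mathcal Q$ of disjoint dyadic cubes contained in $3Q$ such that, for $L,L'\in\mathcal Q$:

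- (a) if $|s_L-s_{L'}|\ge8$, then $7L\cap7L'=\emptyset$;
- (b) if $3L\cap2Q\ne\emptyset$, then $9L\subset\bigcup\mathcal Q$.

Put $\Lambda_{\mathcal Q}=\Lambda_Q-\sum_{L\in\mathcal Q,\,L\subset Q}\Lambda_L$. For $h$ supported in $3Q$, put
$$
\|h\|_{\mathcal Y_p}=\max\Big\{\|h1_{\mathbb R^d\setminus\bigcup\mathcal Q}\|_\infty,\ \sup_{L\in\mathcal Q}\inf_{32L}M(|h|^p)^{1/p}\Big\}.
$$
Call $b$ *cancellative* if it vanishes outside $\bigcup\mathcal Q$ and has integral zero on each $L\in\mathcal Q$.

**Theorem B.** *Let $1<r<\infty$. Suppose that for all $\mu<\nu$, all dyadic lattices, all stopping collections $\mathcal Q$ with top $Q$, all $h$ supported in $3Q$ and all cancellative $b$,*
$$
|\Lambda_\mu^\nu(u,v)|\le C_T\|u\|_r\|v\|_{r'}\qquad(u\in L^r,\ v\in L^{r'}),\tag{T}
$$
$$
|\Lambda_{\mathcal Q}(b,h)|\le C_L|Q|\,\|b\|_{\mathcal Y_{p_1}}\|h\|_{\mathcal Y_{p_2}},\qquad|\Lambda_{\mathcal Q}(h,b)|\le C_L|Q|\,\|h\|_\infty\|b\|_{\mathcal Y_{p_2}}.\tag{L}
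$$
*Then for all compactly supported $f\in L^{p_1}(\mathbb R^d;\mathbb C^n)$ and $g\in L^{p_2}(\mathbb R^d;\mathbb C^n)$ there is a sparse family $\mathcal S$, depending only on $f,g,p_1,p_2$, such that*
$$
\sup_{\mu<\nu}|\Lambda_\mu^\nu(f,g)|\le2^{\Theta d}(C_T+C_L)\,n^{1+\frac1{p_1}+\frac1{p_2}}\sum_{R\in\mathcal S}|R|\,\langle\!\langle f\rangle\!\rangle_{p_1,R}\cdot\langle\!\langle g\rangle\!\rangle_{p_2,R}.
$$
*Here $\Theta$ is an absolute constant.*

This is [L, Theorem 4.3], with the power of $n$ lowered by $\frac12$ and with $\mathcal S$ independent of the kernels. The power of $n$ is the one in the main theorem of [LL], but no condition on $1/p_1+1/p_2$ is needed.

*Proof.* Fix a dyadic cube $Q$, and put $\rho_Q=\langle\!\langle f\rangle\!\rangle_{p_1,3Q}\cdot\langle\!\langle g\rangle\!\rangle_{p_2,3Q}$. Write $f1_{3Q}=\sum_ia_iu_i$ by Lemma 1. By (1), we can write $(g\cdot a_i)1_{3Q}=\rho_Qv_i$, with $v_i$ supported in $3Q$ and $\|v_i\|_{p_2,3Q}\le1$.

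*The stopping collection.* Let $\kappa=2\cdot36^dn$ and
$$E=\Big\{M\Big(\sum_i(|u_i|^{p_1}+|v_i|^{p_2})\Big)>\kappa\Big\}\subset\mathbb R^d.$$
This set is open. Since $M$ has weak $(1,1)$ norm at most $3^d$, we have $|E|\le4^{-d}|Q|$.

The maximal dyadic cubes $L$ with $9L\subset E$ partition $E$, and they satisfy $9\ell(L)\le\ell(Q)/4$. Each of them therefore lies in $3Q$ or misses it. Let $\mathcal Q$ consist of those in $3Q$, so that $\bigcup\mathcal Q=E\cap3Q$.

The ninefold dilate of the parent of $L$ lies in $32L$. So maximality gives
$$32L\not\subset E\qquad(L\in\mathcal Q).\tag{10}$$
If $s_{L'}\ge s_L+8$ and $7L$ met $7L'$, then $32L\subset9L'\subset E$, contradicting (10). This proves (a). If $3L$ meets $2Q$, then $9L\subset E\cap3Q$. This proves (b).

*The local estimate.* Fix $i$, and put $u=\kappa^{-1/p_1}u_i$ and $v=\kappa^{-1/p_2}v_i$. By (10) and Lebesgue differentiation, $\|u\|_{\mathcal Y_{p_1}}\le1$ and $\|v\|_{\mathcal Y_{p_2}}\le1$.

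Obtain $u'$ and $v'$ by replacing $u$ and $v$ with their averages on each $L\in\mathcal Q$. Then $\|u'\|_\infty,\|v'\|_\infty\le32^d$. So $u-u'$ and $v-v'$ are cancellative, with norms at most $1+32^d$ in $\mathcal Y_{p_1}$ and $\mathcal Y_{p_2}$ respectively. We have
$$
\Lambda_{\mathcal Q}(u,v)=\Lambda_{\mathcal Q}(u-u',v)+\Lambda_{\mathcal Q}(u',v-v')+\Lambda_{\mathcal Q}(u',v').
$$
By (L), the first two terms together have modulus at most $(1+32^d)^2C_L|Q|$. By (T), $|\Lambda_R(u',v')|\le3^d32^{2d}C_T|R|$ for every dyadic cube $R$. So the third term has modulus at most $2\cdot3^d32^{2d}C_T|Q|$.

By sesquilinearity, $\Lambda_{\mathcal Q}(f,g)=\rho_Q\sum_i\Lambda_{\mathcal Q}(u_i,v_i)$. Hence
$$
|\Lambda_{\mathcal Q}(f,g)|\le2^{\Theta d}(C_T+C_L)\,n^{1+\frac1{p_1}+\frac1{p_2}}\,|Q|\,\rho_Q.\tag{11}
$$

*Summation.* Write $\mathcal Q(Q)$ for the collection just constructed, and let $\operatorname{ch}(Q)=\{L\in\mathcal Q(Q):L\subset Q\}$. These cubes have total measure at most $|Q|/4$.

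Choose $Q_0$ as in (9), and let $\mathcal F$ consist of $Q_0$ and its descendants under $\operatorname{ch}$. Then $\mathcal S=\{3Q:Q\in\mathcal F\}$ is sparse. It does not depend on $\mu$, $\nu$ or the kernels. By (9) and the support condition,
$$
\Lambda_\mu^\nu(f,g)=\Lambda_{Q_0}(f,g)=\sum_{Q\in\mathcal F}\Lambda_{\mathcal Q(Q)}(f,g).
$$
The last sum telescopes, and it has finitely many nonzero terms because $\Lambda_Q=0$ for $s_Q\le\mu$. Summing (11) proves the theorem. ∎

## References

[CCDO] J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, *A sparse domination principle for rough singular integrals*, Anal. PDE 10 (2017), 1255–1284.

[CZ] A. P. Calderón and A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956), 289–309.

[H] T. P. Hytönen, *Some remarks on convex body domination*, J. Math. Anal. Appl. 529 (2024), 127565.

[L] A. Laukkarinen, *Convex body domination for rough singular integrals*, arXiv preprint, November 2024.

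[Lai] X. Lai, *Weak (1,1) estimate for maximal truncated rough singular integral operator*, arXiv:2508.17737.

[Le] A. K. Lerner, *A weak type estimate for rough singular integrals*, Rev. Mat. Iberoam. 35 (2019), 1583–1602.

[LL] A. Laukkarinen and E. Lorist, *Sparse domination implies convex body domination*, arXiv:2608.24802.

[LO] A. K. Lerner and S. Ombrosi, *Some remarks on the pointwise sparse domination*, J. Geom. Anal. 30 (2020), 1011–1027.

[MR] P. A. Muller and I. P. Rivera-Ríos, *Quantitative matrix weighted estimates for certain singular integral operators*, J. Math. Anal. Appl. 509 (2022), 125939.

[NPTV] F. Nazarov, S. Petermichl, S. Treil and A. Volberg, *Convex body domination and weighted estimates with matrix weights*, Adv. Math. 318 (2017), 279–306.

[S] A. Seeger, *Singular integral operators with rough convolution kernels*, J. Amer. Math. Soc. 9 (1996), 95–105.

[W] Y. Wu, *Sparse bounds for maximal rough singular integrals*, arXiv:2609.03751.
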